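\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}

\newcommand\bC{\mathbb C}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cY{\mathcal Y}
\newcommand\bmu{\boldsymbol\mu}
\newcommand\mm{\bmu^{\otimes2}}
\newcommand\ta{\tilde\alpha}
\newcommand\tG{\tilde\Gamma}
\newcommand\rH{\mathrm H}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\Spl{Spl}
\DeclareMathOperator\SL{SL}

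\title{Galois descent for VOA gauge anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act on a holomorphic VOA defined over a field $K\subset\bC$. We lift the gauge anomaly to a canonical class in $\rH^3(G\rtimes\Gal(\bar K/K);\mm)$. This class is the exact obstruction to gauging over $K$, and every class that vanishes on the Galois group occurs. In particular, an element of $\rH^3(G;\bmu)$ is the anomaly of an action defined over $\bQ$ if and only if it is killed by $24$. We deduce that any two $K$-forms of a holomorphic VOA differ by a well-defined class in $\rH^3(\Gal(\bar K/K);\mm)$, and that the vertex Brauer group of forms of lattice VOAs is isomorphic to this cohomology group.
\end{abstract}

\maketitle

The action of a finite group $G$ on a holomorphic vertex operator algebra (VOA) over $\bC$ has a gauge anomaly $\alpha\in\rH^3(G;\bmu)$, where $\bmu$ denotes the roots of unity. Johnson-Freyd \cite{JF} showed that a field automorphism $\gamma$ changes $\alpha$ into $\gamma^2(\alpha)$, so that $24\alpha=0$ for actions defined over $\bQ$. The regularity hypothesis in his theorem has since been proved by Riesen \cite{Rie}. The theorem compares cohomology classes rather than cocycles, which is not enough for Galois descent. This article carries out the descent. The Main Theorem, in \S\ref{sec:main}, lifts the anomaly of an action defined over $K$ to a class on $G\rtimes\Gal(\bar K/K)$, as predicted in \cite[\S4.3]{JF}. It also shows that this class decides whether one can gauge over $K$, and it determines which classes occur. It contains the theorem of \cite{JF}, and it gives the converse of the bound $24$.

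In \S\ref{sec:brauer} we turn to the vertex Brauer group conjectured in \cite[\S4.2]{JF}. We construct the expected degree-three invariant of $K$-forms for every holomorphic VOA. We prove that it is complete for a notion of Morita equivalence defined there, and that it identifies the Morita classes of forms of lattice VOAs with $\rH^3(\Gal(\bar K/K);\mm)$. We do not prove the full conjecture, which includes a classification statement over $\bC$; \S\ref{sec:questions} says what remains. The warm-up \S\ref{sec:warmup} collects some group cohomology. The main construction, a purely algebraic description of the 2-group of twisted modules, is in \S\ref{sec:VOAs}.

\section{Gauge anomalies for 2-groups}\label{sec:warmup}

This section is standard. The model to keep in mind is an Azumaya algebra over $K$ with a $G$-action. Over $\bar K$, the units that implement elements of $G$ form a central extension of $G$. The Galois group acts on this extension, and the semidirect product gives a class in $\rH^2(G\rtimes\Gal(\bar K/K);\bar K^\times)$. For a VOA, the extension is replaced by a 2-group.

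\subsection{Conventions}
All fields are assumed to admit an embedding into $\bC$. The letter $k$ denotes an algebraically closed field, usually $\bar K$, and $\Gamma_K=\Gal(\bar K/K)$. A \emph{finite $K$-group} is a finite group with a continuous action of $\Gamma_K$. Put $I=\varprojlim\bmu_n$ and $\mm=\bmu\otimes_{\hat\bZ}I$. Then $\Hom(I,\mm)=\bmu$, and $\Aut(k)$ acts on $\mm$ by the square of the cyclotomic character.

If a profinite group $\Gamma$ acts continuously on $k$, we write $\rH^3(\Gamma)$ for the continuous cohomology group $\rH^3(\Gamma;\mm)$, and $\rH^3(K)=\rH^3(\Gamma_K)$. These are torsion groups. A class in $\rH^3(G\rtimes\Gamma)$ is \emph{reduced} if it vanishes on $\Gamma$.

\subsection{Semidirect products}\label{semidirect}
Let $\cG$ be a 2-group, i.e.\ a monoidal groupoid with invertible objects. Assume that $\pi_0\cG=G$ is finite and acts trivially on $\pi_1\cG=\mm$. Let $\Gamma$ act continuously on $\cG$ by monoidal functors, with the standard action on $\pi_1$. The pairs $(X,\sigma)$, with product $(X,\sigma)(Y,\sigma')=(X\otimes\sigma Y,\sigma\sigma')$, form a 2-group $\cG\rtimes\Gamma$. Its associator \cite{BL} is a class
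$$a(\cG)\in\rH^3(G\rtimes\Gamma).$$
This class is reduced, because $\sigma\mapsto(1,\sigma)$ is monoidal. It restricts on $G$ to the associator of $\cG$.

\begin{lemma}
\emph{(a)} $a(\cG)=0$ if and only if $\cG\to G$ has a $\Gamma$-equivariant monoidal section.

\emph{(b)} Suppose that $G$ is abelian and that $\cG\to G$ has a monoidal section isomorphic to all its $\Gamma$-conjugates. Let $o\in\rH^2(\Gamma;\Hom(G,\mm))$ be the obstruction to making it equivariant, and let $u\in\rH^1(G\rtimes\Gamma;G)$ be the class of $(g,\sigma)\mapsto g$. Then $a(\cG)=\pm\,o\cup u$.
\end{lemma}

\begin{proof}
An equivariant section is the same as a monoidal section of $\cG\rtimes\Gamma\to G\rtimes\Gamma$ that extends $\sigma\mapsto(1,\sigma)$. If $a(\cG)=0$, then some section exists. On $\Gamma$ it differs from the standard one by a 2-cocycle, and we subtract the inflation of that cocycle. This proves (a).

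For (b), use the section to trivialize $\cG$, and use the isomorphisms with its conjugates to make each $\sigma$ act in the standard way. The constraint comparing $\sigma_1\circ\sigma_2$ with $\sigma_1\sigma_2$ is then a homomorphism $o(\sigma_1,\sigma_2):G\to\mm$. The associator of three elements $(g_i,\sigma_i)$ is $\pm o(\sigma_1,\sigma_2)(\sigma_1\sigma_2g_3)$, which is the cup product.
\end{proof}

\subsection{Writing classes as cup products}\label{cup}

\begin{lemma}
Let $a\in\rH^3(\Gamma)$ vanish on closed subgroups $H_1,\dots,H_r$, where $r\ge1$. Then $a=e\cup\xi$ for some finite $\Gamma$-module $A$ and some $e\in\rH^2(\Gamma;A)$ and $\xi\in\rH^1(\Gamma;\Hom(A,\mm))$, where $e$ vanishes on every $H_i$.
\end{lemma}

\begin{proof}
The hypotheses hold at a finite level, so we may take $\Gamma$ finite and replace $\mm$ by $C=\bmu_n^{\otimes2}$. Choose an exact sequence of finite $(\bZ/n)[\Gamma]$-modules
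$$0\to A\to P_1\to P_0\to\bZ/n\to0,\qquad P_0=\textstyle\bigoplus_i(\bZ/n)[\Gamma/H_i],\quad P_1\text{ free},$$
and let $e$ be its class. The map $P_0\to\bZ/n$ splits over each $H_i$, so $e$ vanishes there. The sequence splits over $\bZ/n$, so it stays exact under $\Hom(-,C)$. By Shapiro's lemma, $a$ dies in $\rH^3(\Gamma;\Hom(P_0,C))$, and $\Hom(P_1,C)$ is acyclic. So $a$ lies in the image of the double connecting map, which is $\pm\,e\cup(-)$.
\end{proof}

\section{Gauge anomalies for VOAs}\label{sec:VOAs}

The tensor product of twisted modules is defined by analytic continuation along real paths, and field automorphisms do not preserve those paths. We therefore start from the \emph{trivializations} of the anomaly, which turn out to be algebraic. We then recover the tensor product from trivializations over free groups.

\subsection{Holomorphic VOAs}\label{facts}
A VOA over $\bC$ is \emph{strongly rational} if it is simple, self-dual, of CFT type, $C_2$-cofinite and rational. It is \emph{holomorphic} if in addition it has only one simple module. These conditions are preserved by $\Aut(\bC)$. A VOA over $K$ is holomorphic if it becomes so over $\bC$. We use the following results, for $V$ holomorphic over $\bC$ and $G\subset\Aut(V)$ finite.

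\begin{enumerate}
\item[(F1)] $V^G$ is strongly rational \cite[Theorem 1.4]{Rie}. This builds on \cite{McR}; the solvable case is in \cite{CM}.
\item[(F2)] For each $g\in G$ there is a unique simple $g$-twisted module, and its weights are rational \cite{DLM}. The twisted modules form a braided $G$-crossed fusion category $\cC=\bigoplus\cC_g$ whose simple objects are invertible. Taking invariants is a braided equivalence from the equivariantization $\cC^G$ to $\Rep(V^G)$ \cite{Kir,McR}. The anomaly $\alpha$ is the associator of $\cC$.
\item[(F3)] Vertex algebra extensions of $V^G$ of finite length are the same as commutative algebras in $\Rep(V^G)$ \cite{HKL,CKM}. Here weights in $\frac12\bZ$ are allowed. This bound on denominators is automatic below, since each simple summand will multiply nontrivially with its dual into $V^G$.
\item[(F4)] $\Aut(V)$ is a linear algebraic group \cite{DG} with Lie algebra $\{h_0:h\in V_1\}$ \cite{Han}. Its identity component is reductive, because $V_1$ is reductive and a Cartan subalgebra acts semisimply on $V$ \cite{DM}.
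\end{enumerate}
The references \cite{Rie,Han} are recent preprints. We use (F4) only in \S\ref{sec:brauer}.

Following \cite[\S2.5]{JF}, a \emph{gauging} of $V$ by $G$ is a vertex algebra extension of $V^G$ which is a lagrangian algebra in $\Rep(V^G)$, and whose only simple summand in common with $V$ is $V^G$. We do not require its weights to be nonnegative. Over a subfield of $\bC$, a gauging is an extension that becomes a gauging over $\bC$.

\subsection{Intertwining operators on covers}\label{covers}
We combine the description of twisted modules by covers \cite{FS} with Deligne's tangential base points \cite{Del}. Let $V$ be holomorphic over $k$, and let a finite group $E$ act on $V$, not necessarily faithfully. The group $I$ acts on Puiseux series by $t^{1/n}\mapsto\zeta_nt^{1/n}$. For a continuous homomorphism $x:I\to E$, an \emph{$x$-twisted module} is a twisted module in which
$$Y(x(\iota)v,t)=\iota\,Y(v,t)\qquad(\iota\in I).$$
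Over $\bC$ this is an $x(\iota_0)$-twisted module in the sense of (F2), where $\iota_0$ is one of the two generators $(e^{\pm2\pi i/n})_n$. Over $\bC$ we use $\iota_0$ to identify $\Hom(I,E)=E$ and $\mm=\bmu$.

Let $R=k[w,w^{-1},(w-1)^{-1}]$. A \emph{framed $E$-cover} $\tau$ is an $E$-Galois \'etale $R$-algebra $P$ together with $R$-algebra maps $p_0,p_1,p_\infty$ from $P$ to Puiseux series in $w$, $w-1$ and $w^{-1}$. We consider framed covers up to isomorphism. The monodromies $x_j:I\to E$ are defined by $\iota p_j=p_jx_j(\iota)$, where at $\infty$ we let $I$ act by $w^{1/n}\mapsto\zeta_nw^{1/n}$. The group $E^3$ changes framings by $p_j\mapsto p_je_j^{-1}$, which conjugates $x_j$ by $e_j$. Framed covers push forward along group homomorphisms.

Let $M_j$ be $x_j$-twisted modules. An \emph{operator of type $\tau$} is a bilinear map $\phi$ from $M_1\times M_0$ to the completion of $M_\infty$ with the following property. For all $m_0$, $m_1$ and all $m'$ in the graded dual of $M_\infty$, there is an $E$-equivariant linear map $V\to P$, $v\mapsto f_v$, with
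\begin{align*}
p_0f_v&=\langle m',\phi(m_1,Y(v,w)m_0)\rangle,\\
p_1f_v&=\langle m',\phi(Y(v,w-1)m_1,m_0)\rangle,\\
p_\infty f_v&=\langle m',Y(v,w)\phi(m_1,m_0)\rangle.
\end{align*}
For $v\in V^E$ the function $f_v$ is rational. Hence $\cY(m,z)=z^{L_0}\phi(z^{-L_0}m,z^{-L_0}-)$ is a $V^E$-intertwining operator.

Now take $k=\bC$, and let $\cC$ be the category attached to the image of $E$. A morphism $M_1\otimes M_0\to M_\infty$ in $\cC$ is a $V^E$-intertwining operator that is balanced over $V$ \cite[\S2.1]{McR}. By the definition of the associator and braiding of $\Rep(V^E)$, balancing means that the three series above are analytic continuations of each other along two fixed paths. One is the ray $(1,\infty)$. The other goes from that ray to $(0,1)$ by a half-turn about $1$. Let $\tau(f,g)$ be the cover with $(x_1,x_0)=(f,g)$ whose framings continue into each other along these paths. It has $x_\infty=fg$. Every framed cover is $(e_0,e_1,1)\,\tau(f,g)$ for unique $e_0,e_1,f,g$.

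\emph{The operators of type $\tau(f,g)$ are exactly the morphisms $M_1\otimes M_0\to M_\infty$ in $\cC$.} An operator of this type is clearly balanced. Conversely, for a balanced operator, continuation about $0$ or $1$ replaces $v$ by its image under the monodromy. So the function is single-valued on one component of the cover. It is meromorphic at the punctures, hence algebraic, and we extend it to the other components by equivariance.

\subsection{Splittings}\label{splittings}
A \emph{presplitting} $d$ of the action of $E$ on $V$ consists of:
\begin{enumerate}
\item[(i)] a simple $x$-twisted module $M_x$ for each $x:I\to E$, with an identification $M_x\cong V$ for the trivial $x$;
\item[(ii)] an action of $E$ on $\bigoplus M_x$, extending its action on $V$, such that $eM_x=M_{exe^{-1}}$ and $eY(v,t)e^{-1}=Y(ev,t)$;
\item[(iii)] a nonzero operator $\phi_\tau$ of type $\tau$ between $M_{x_1}$, $M_{x_0}$ and $M_{x_\infty}$ for each framed cover $\tau$, such that $\phi_{(e_0,e_1,e_\infty)\tau}(e_1m_1,e_0m_0)=e_\infty\phi_\tau(m_1,m_0)$.
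\end{enumerate}
Presplittings pull back strictly along homomorphisms $E'\to E$. Presplittings for $V$ and $U$ have a tensor product, which is a presplitting for $V\otimes U$; this uses the multiplication of $P$. Finally, a $\sigma$-semilinear isomorphism of VOAs transports $d$ to a presplitting $\sigma_*d$. To form it, twist the scalars of all modules and covers by $\sigma$, and place $M_x$ in position $x\circ\sigma^{-1}$. These operations commute with each other. Put
$$L(d)=\Bigl(\bigoplus_xM_x\Bigr)^E,\qquad Y(a,z)b=|E|^{-2}\sum_\tau\cY_\tau(a_{x_1},z)\,b_{x_0}.$$

\begin{definition}
A presplitting $d$ is \emph{good} if $E$ acts faithfully and $L(d)$ is a vertex algebra extension of $V^E$ with the given $V^E$-module structure. It is a \emph{splitting} if $d\otimes d'$ is good for some good presplitting $d'$ of an action of $E$ on a holomorphic VOA.
\end{definition}

The definition is algebraic, so transport preserves splittings.

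\begin{proposition}
\emph{(1)} Over $\bC$, let $E$ act through $\pi:E\to G\subset\Aut(V)$. The groupoid of splittings is equivalent to the groupoid of monoidal functors $E\to\cC$ sending each $e$ to a simple object of $\cC_{\pi(e)}$. The equivalence is compatible with pullback. Pullbacks and tensor products of splittings are splittings.

\emph{(2)} If $E$ acts faithfully, then $d\mapsto L(d)$ is an equivalence from splittings to gaugings.

\emph{(3)} An extension of algebraically closed fields induces an equivalence on splittings.
\end{proposition}

\begin{proof}
First let $k=\bC$. By \S\ref{covers}, a presplitting amounts to simple objects $M_e\in\cC_{\pi(e)}$, isomorphisms $m_{f,g}:M_f\otimes M_g\to M_{fg}$, and an action as in (ii) for which $m$ is equivariant. Consider the condition
\begin{equation}\tag{$*$}
m\text{ is unital, associative and crossed commutative.}
\end{equation}
The last requirement says that $m_{f,g}$ is the composite of the crossed braiding, the action of $f$ on $M_g$, and $m_{fgf^{-1},f}$.

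Any unital associative $m$ admits exactly one action satisfying $(*)$. Indeed, the crossed braiding identifies the $\pi(e)$-conjugate of $M_f$ with $M_e\otimes M_f\otimes M_e^{-1}$, and $m$ identifies this with $M_{efe^{-1}}$. The hexagon axioms say that the composite is multiplicative in $e$ and in $f$. So presplittings satisfying $(*)$ are the monoidal functors in (1).

Each equation in $(*)$ compares two nonzero vectors in a line. It can be written using only products, iterates and skew-symmetry of the operators $\cY_\tau$. The ratio of its two sides is therefore multiplicative under tensor product. In particular, anomalies add under tensor product.

Suppose that $E$ acts faithfully. On invariant vectors, $Y=\sum_{f,g}\cY_{\tau(f,g)}$. So $L(d)$ is the image of $(\bigoplus M_e,m)$ under $\cC^E\simeq\Rep(V^E)$, and by (F3), $d$ is good exactly when $(*)$ holds. Good presplittings exist for every $E$: let $E$ permute the factors of a tensor power of $V_{E_8}$, and take a further tensor power to kill the anomaly. By multiplicativity, an arbitrary presplitting is a splitting exactly when $(*)$ holds. This proves (1).

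In (2), the functor is fully faithful by (F2). Gaugings correspond to the connected separable commutative algebras in $\cC^E$ that have Frobenius--Perron dimension $|E|$ and neutral component $V$. A separable algebra in $\cC$ with neutral component $V$ is a twisted group algebra of a subgroup. So these are exactly the algebras $\bigoplus_{e\in E}M_e$ satisfying $(*)$.

For (3) it suffices to treat $k\subset\bC$. Simple twisted modules are defined over $k$, since they are built from simple modules of twisted Zhu algebras, which are finite-dimensional \cite{DLM} and commute with extension of scalars. Module maps and operators of type $\tau$ are cut out by $k$-linear equations. So once the $M_x$ are fixed, presplittings are the points of a $k$-variety, the good ones form a closed subvariety, and isomorphism classes are orbits of a torus. By (1) there are finitely many good orbits over $\bC$. By the Nullstellensatz, each contains exactly one orbit of $k$-points. In particular a good $d'$ exists over $k$. Fix one, and apply the same argument to the closed condition that $d\otimes d'$ be good. Finally, isomorphisms of gaugings are points of a $k$-variety, so (2) also holds over $k$.
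\end{proof}

By (1), the automorphism group of a splitting is
\begin{equation}\label{aut}
\Aut(d)=\Hom(E,\mm),
\end{equation}
where $\theta$ acts on $M_x$ by the scalar $\theta\circ x\in\Hom(I,\mm)=\bmu$. Transport by $\sigma$ sends $\theta$ to $\sigma\circ\theta$. This is the origin of the double Tate twist.

\subsection{The algebraic 2-group}\label{twogroup}
Let a finite group $G$ act on $V$. For finite $E$, let $\Spl(E)$ be the groupoid of pairs consisting of a homomorphism $E\to G$ and a splitting of the resulting action. For profinite $E$, take the colimit over finite quotients.

Let $F_n$ be the free profinite group of rank $n$. Since $\rH^2(F_n;\bmu)=\rH^3(F_n;\bmu)=0$, the Proposition shows that $\Spl(F_n)$ has exactly one isomorphism class over each homomorphism $F_n\to G$. Its automorphism group is $\Hom(F_n,\mm)$. Restriction to the generators is therefore an equivalence
$$\Spl(F_n)\simeq\Spl(F_1)^n.$$
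In other words, the simplicial groupoid $[n]\mapsto\Spl(F_n)$ satisfies Segal's condition \cite{Seg}. This makes
$$\cG:=\Spl(F_1)$$
a 2-group with $\pi_0=G$ and $\pi_1=\mm$. To multiply $X$ and $Y$, extend them to $F_2$ and restrict to the product of the two generators. The associator comes from $F_3$, and the pentagon from $F_4$.

Over $\bC$, evaluation at the generator is a monoidal functor $\cG\to\cC$, which on $\pi_1$ is the inclusion $\bmu\subset\bC^\times$. For finite $E$ and $i\ge1$ we have $\rH^i(E;\bmu)=\rH^i(E;\bC^\times)$. Hence the associator of $\cG$ is $\alpha$, and the tautological functor
\begin{equation}\label{yoneda}
\Spl(E)\to\{\text{monoidal functors }E\to\cG\}
\end{equation}
is an equivalence. By part (3) of the Proposition, \eqref{yoneda} is an equivalence over every $k$. Both $\cG$ and \eqref{yoneda} were built from pullbacks alone, so they are compatible with transport.

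\section{Main result}\label{sec:main}

By a \emph{lattice VOA} we mean the VOA $V_\Lambda$ of a positive definite even unimodular lattice. Its \emph{split} form over $K$ is the $K$-span of the usual monomial basis.

\begin{maintheorem}
Let $V$ be a holomorphic VOA over $K$, and let a finite $K$-group $G$ act on $V$. There is a canonical reduced class
$$\ta(V,G)\in\rH^3(G\rtimes\Gamma_K;\mm)$$
with the following properties.
\begin{enumerate}
\item It restricts on $G$ to the gauge anomaly. It is natural in $G$ and in $K$, and additive under tensor products.
\item If $G$ acts faithfully, then $\ta(V,G)=0$ if and only if $V$ has a gauging by $G$ defined over $K$.
\item Every reduced class is $\ta(V,G)$ for a faithful action of $G$ on some $K$-form $V$ of a lattice VOA.
\end{enumerate}
\end{maintheorem}

The theorem of \cite{JF} is naturality for a field automorphism $\gamma:\bC\to\bC$. The case $K=\bC$ of (3), without the restriction to lattice VOAs, is due to Evans and Gannon \cite{EG}.

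\begin{corollary}
Let $G$ be a finite group and let $\alpha\in\rH^3(G;\bmu)$ have order $n$. Then $\alpha$ is the anomaly of a faithful action on a holomorphic VOA over $K\subset\bC$ if and only if $\gamma^2$ fixes $\bmu_n$ pointwise for all $\gamma\in\Gamma_K$. For $K=\bQ$ the condition is $n\mid24$.
\end{corollary}

\begin{proof}
The restriction of $\ta$ to $G$ is Galois-invariant, which gives necessity. Conversely, the condition says that $\bmu_n^{\otimes2}$ is the trivial module $\bZ/n$. Since $n\alpha=0$, the class $\alpha$ lifts to $\rH^3(G;\bZ/n)$. Inflate the lift to $G\times\Gamma_K$ and apply (3). All squares in $(\bZ/n)^\times$ are trivial exactly when $n\mid24$.
\end{proof}

\subsection{Construction of the refined anomaly}\label{construction}
We need slightly more generality. Let $V$ be holomorphic over $k$. Let a profinite group $\Gamma$ act on $V$ by semilinear automorphisms, so that every vector has an open stabilizer. Let $G$ be a finite group with a continuous $\Gamma$-action, acting compatibly on $V$.

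Transport gives a strict action of $\Gamma$ on the simplicial groupoid of \S\ref{twogroup}, and so an action on $\cG$. This action is continuous. Indeed, $V$ is finitely generated, so an open subgroup of $\Gamma$ acts as the Galois group of a form of $V$. As in the proof of part (3) in \S\ref{splittings}, each splitting descends to a finite extension of the field of definition of that form. By \eqref{aut}, the action on $\pi_1$ is the standard one. We define
$$\ta(G;\Gamma)=a(\cG)\in\rH^3(G\rtimes\Gamma).$$
For $\Gamma=\Gamma_K$ this is $\ta(V,G)$.

The construction is functorial in $G$, $\Gamma$ and $k$. Tensor product of splittings gives an equivariant monoidal functor $\cG(V)\times_G\cG(U)\to\cG(V\otimes U)$, which is addition on $\pi_1$. This proves (1). By \S\ref{semidirect} and \eqref{yoneda}, $\ta$ vanishes exactly when the action of $G$ has a $\Gamma$-equivariant splitting. Part (2) of the Proposition in \S\ref{splittings} and Galois descent then give (2).

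\subsection{Changing the form}\label{changing}
The group $\tG=G\rtimes\Gamma$ also acts semilinearly on $V$. Define homomorphisms $m,p:G\rtimes\tG\to\tG$ by $m(g,\gamma)=g\gamma$ and $p(g,\gamma)=\gamma$.

\begin{lemma}
$\ta(G;\tG)=m^*\ta(G;\Gamma)-p^*\ta(G;\Gamma)$.
\end{lemma}

\begin{proof}
Let $d\in\Spl(E)$ lie over $\pi:E\to G$, and let $c_e$ denote conjugation by $e\in E$. The pushforward of $\tau$ along $c_e$ is $(e,e,e)\tau$. So (ii) and (iii) say that the operator $e$ is an isomorphism $\pi(e)_*d\to c_e^*d$. These isomorphisms are natural in $(E,d)$, multiplicative in $e$, and compatible with transport by $\Gamma$.

Apply this to $F_2$, with $e$ the first generator, and restrict to the second generator. For $X,Y\in\cG$ with $X$ over $g$, we get a natural $\Gamma$-equivariant isomorphism
$$g_*Y\cong X\otimes Y\otimes X^{-1}.$$
Applying it to $F_3$ shows that this isomorphism is monoidal in $Y$ and multiplicative in $X$.

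Now consider the fibre product $(\cG\rtimes\tG)\times_{\tG}(\cG\rtimes\Gamma)$. Its objects are triples $(Y,X,\sigma)$, with product
$$(Y,X,\sigma)(Y',X',\sigma')=(Y\otimes g_*\sigma_*Y',\ X\otimes\sigma_*X',\ \sigma\sigma').$$
The isomorphisms just constructed make $(Y,X,\sigma)\mapsto(Y\otimes X,\sigma)$ a monoidal functor to $\cG\rtimes\Gamma$. It is $m$ on $\pi_0$ and addition on $\pi_1$. Comparing associators gives the formula.
\end{proof}

We use two special cases, obtained by restricting the formula to subgroups. Inflations are omitted from the notation. First, a continuous section $s:\Gamma\to\tG$ defines a new semilinear action, and on $G\rtimes s(\Gamma)=\tG$ we have
\begin{equation}\label{basepoint}
\ta(G;s(\Gamma))=\ta(G;\Gamma)-s^*\ta(G;\Gamma).
\end{equation}
Second, if $B$ and $H$ are $\Gamma$-stable, then
\begin{equation}\label{stages}
\ta(B\rtimes H;\Gamma)=\ta(B;H\rtimes\Gamma)+\ta(H;\Gamma).
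\end{equation}

\subsection{Nonanomalous actions on lattice VOAs}\label{nonanomalous}

\begin{lemma}
Every finite $K$-group $E$ acts faithfully on a split lattice VOA $U$, through $K$-homomorphisms $E\to\SL_r\to\Aut(U)$, with $\ta(U,E)=0$. Here the diagonal torus of $\SL_r$ acts through the standard torus of $U$.
\end{lemma}

\begin{proof}
Choose a faithful $K$-representation $E\subset\SL_r$. For $8m>r$, the root lattice $A_{r-1}$ is primitive in the unimodular lattice $\Lambda=D_{8m}^+$. So $\Lambda$ projects onto the whole weight lattice, and $\SL_r$ acts faithfully on the split form of $V_\Lambda$. The refined anomaly of $E$ is a torsion class, so it vanishes for the diagonal action on some tensor power.
\end{proof}

\subsection{Completion of the proof}
It remains to prove (3). We kill the class on an extension and gauge the kernel, as in \cite{EG,WWW}, while keeping track of the Galois action. Write $\Gamma=\Gamma_K$ and $\tG=G\rtimes\Gamma$. The classes realized on forms of lattice VOAs are closed under addition and are torsion, so they form a subgroup. By \S\ref{nonanomalous}, any action can be made faithful without changing its class. So it suffices to write a given reduced class $a$ as a difference of two realized classes.

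By \S\ref{cup}, $a=e\cup\xi$, where $e\in\rH^2(\tG;A)$ vanishes on $\Gamma$. The extension of $\tG$ with class $e$ is then $E\rtimes\Gamma$, for an extension of finite $K$-groups $1\to A\to E\to G\to1$. Take $U$ as in \S\ref{nonanomalous}. Let $d$ be a $\Gamma$-equivariant splitting for $E$, let $d_A$ be its restriction to $A$, and put $U'=L(d_A)$. The group $E\rtimes\Gamma$ acts semilinearly on $\bigoplus_{x:I\to A}M_x$ and permutes the operators $\phi_\tau$ of $d_A$. So $\tG$ acts semilinearly on $U'$, normalizing
$$B=\Aut(d_A)=\Hom(A,\mm).$$

Over $k$, the abelian group $A\subset\SL_r$ is diagonalizable. So we may take $U=V_\Lambda$ and $U^A=V_{\Lambda_0}$, with $\Lambda_0\subset\Lambda$ of finite index. The gauging $U'$ is then $V_{\Lambda'}$, for an even unimodular lattice $\Lambda'$ with $\Lambda\cap\Lambda'=\Lambda_0$. The groups $A$ and $B$ are the character groups of $\Lambda/\Lambda_0$ and $\Lambda'/\Lambda_0$. Thus $U$ is in turn a gauging of $U'$ by $B$, and its automorphism group is $A$. By \eqref{aut}, this gives a $\tG$-equivariant isomorphism $j:A\to\Hom(B,\mm)$.

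Every element of $\tG$ extends from $U^A$ to $U$, and the group of all such extensions is $E\rtimes\Gamma$. So the obstruction to making the gauging $U$ equivariant for $\tG$ is $\pm j(e)$. By \S\ref{semidirect} and \eqref{stages},
$$\ta(U',B\rtimes G)=\pm\,j(e)\cup u+\ta(U',G)\quad\text{in }\rH^3(B\rtimes\tG).$$
Since $j$ is an isomorphism, there is $\xi'\in\rH^1(\tG;B)$ with $\pm j(e)\cup\xi'=e\cup\xi=a$. A cocycle for $\xi'$ is a section $\tG\to B\rtimes\tG$, and so defines a new $K$-form $U''$ of $U'$ with an action of $G$. The pullback of the displayed class along this section is $a+\ta(U',G)$, which is reduced. By \eqref{basepoint} and naturality,
$$\ta(U'',G)=a+\ta(U',G).$$
This completes the proof of the Main Theorem. \qed

\section{The vertex Brauer group}\label{sec:brauer}

A cocycle $\kappa$ of $\Gamma_K$ with values in a finite $K$-subgroup $G\subset\Aut(V)$ defines a twisted form $V^\kappa$, which has the same fixed subalgebra as $V$. We will see that every form arises in this way. Over $\bC$, sharing a regular subalgebra is the criterion for Morita equivalence in \cite{JF}. Over $K$ that criterion would identify all forms of $V$, so we ask for a common gauging as well.

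\begin{definition}
Holomorphic VOAs $V$ and $V'$ over $K$ are \emph{twins} if $V'\cong V^\kappa$, where $\kappa$ takes values in a finite $K$-subgroup of $\Aut(V)$ that has a gauging defined over $K$. (This is then also a gauging of $V'$.) They are \emph{Morita equivalent} if $V\otimes U$ and $V'\otimes U'$ are twins for some split lattice VOAs $U$ and $U'$.
\end{definition}

Split lattice VOAs play the role of matrix algebras here. We regard $\kappa$ as a section $\Gamma_K\to G\rtimes\Gamma_K$.

\begin{theorem}
There is a unique way to attach a class $b(V',V)\in\rH^3(K)$ to any two $K$-forms of a holomorphic VOA so that
$$b(V^\kappa,V)=\kappa^*\ta(V,G)$$
for all finite $K$-subgroups $G\subset\Aut(V)$ and all cocycles $\kappa$ in $G$. Moreover:
\begin{enumerate}
\item $b$ is natural in $K$, additive under tensor products, and satisfies $b(V'',V)=b(V'',V')+b(V',V)$.
\item $b(V',V)=0$ if and only if $V\otimes U$ and $V'\otimes U$ are twins for some split lattice VOA $U$.
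\item The Morita classes of $K$-forms of lattice VOAs form a group under $\otimes$. Sending a form $V$ of $V_\Lambda$ to $b(V):=b(V,V_\Lambda^{\mathrm{split}})$ is an isomorphism from this group onto $\rH^3(\Gamma_K;\mm)$.
\end{enumerate}
\end{theorem}

The formula for $b$ is the one proposed in \cite[\S4.2]{JF}. The difficulty is that two choices of $G$ usually generate an infinite group. We compare them using residues, as in the theory of cohomological invariants \cite{GMS}. The reduction of torsors to finite subgroups of a torus normalizer follows \cite{CGR}.

\subsection{Finite pairs}\label{pairs}
Fix a holomorphic VOA over $k=\bar K$. Its $K$-forms are given by continuous semilinear actions $s$ of $\Gamma=\Gamma_K$. Call a family of such actions, containing $s$, \emph{finite} if all its members lie in $G\rtimes s(\Gamma)$ for a finite $s$-stable group $G$ of automorphisms. For a finite pair, put
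$$b(s',s)=s'^*\ta(G;s(\Gamma)).$$
By naturality, this does not depend on $G$, and it is unchanged when $s$ and $s'$ are conjugated by the same automorphism. It is also unchanged when $s'$ alone is conjugated by an element of $G$, since inner automorphisms act trivially on cohomology. For a finite triple, \eqref{basepoint} gives
\begin{equation}\label{cocycle}
b(s'',s)=b(s'',s')+b(s',s).
\end{equation}

\subsection{A constancy lemma}\label{constancy}

\begin{lemma}
Let $V$ and $V'$ be holomorphic over $K$, and let $G\subset\Aut(V)$ be a finite $K$-subgroup. Let $\kappa$ be a cocycle of $\Gamma_{K(t)}$ in $G$ such that $(V\otimes K(t))^\kappa\cong V'\otimes K(t)$. Then $\kappa^*\ta(V,G)$ comes from $\rH^3(K)$.
\end{lemma}

\begin{proof}
By Faddeev's exact sequence \cite[Part I, \S9]{GMS}, a class over $K(t)$ is constant if it has no residue at any closed point of the affine line. So it suffices to show that over each completion $F((t))$ at such a point, the class comes from $\rH^3(F)$.

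Write $\Gamma_{F((t))}=I\rtimes\Gamma_F$, where $\Gamma_F$ fixes all $t^{1/n}$. The restriction of $\kappa$ to $\Gamma_F$ defines an $F$-form $V''$ of $V$. Its restriction to $I$ factors through an $F$-homomorphism $x:\bmu_n\to\Aut(V'')$. By \eqref{cocycle}, it is enough to show that $\ta(V'',\bmu_N)=0$ for some multiple $N$ of $n$, where $\bmu_N$ acts through $\bmu_n$.

\emph{Step 1: $x$ extends to a cocharacter defined over $F$.} Let $y^n=t$. The hypothesis gives a $\bmu_n$-equivariant isomorphism
$$g:V'\otimes F((y))\to V''\otimes F((y)).$$
Here $\bmu_n$ acts on $y$ on both sides, and also by $x$ on $V''$. Put $\cL=g(V'\otimes F[[y]])$. Filter $V''$ by letting $\mathrm{Fil}^i$ be the reduction modulo $y$ of $y^i\cL\cap(V''\otimes F[[y]])$. This filtration is defined over $F$ and is stable under $x$. Its $i$th graded piece is a subquotient of $y^i\cL/y^{i+1}\cL$, so $x(\zeta)$ acts on that piece by $\zeta^i$.

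Over $\bar F$, identify $V'$ with $V''$, so that $g$ becomes an $\bar F((y))$-point of $\Aut(V'')$. The Cartan decomposition, which applies by (F4), shows that the filtration is split by a cocharacter of $\Aut(V'')$. The cocharacters that split it form a torsor under the unipotent radical of the associated parabolic subgroup. The profinite group $\bmu_n\rtimes\Gamma_F$ acts on this torsor. It has a fixed point, because the radical is filtered by $\bQ$-vector spaces. So some splitting $\lambda$ is defined over $F$ and commutes with $x$. On the weight $i$ space of $\lambda$, the element $x(\zeta)$ acts by $\zeta^i$. Hence $x=\lambda|_{\bmu_n}$.

\emph{Step 2: the simple $x$-twisted module is defined over $F$.} By (F4), the derivative of $\lambda$ is $h_0$ for some $h\in V''_1$ defined over $F$. Li's formula \cite{Li}
$$v\mapsto Y\Bigl(z^{h_0/n}\exp\Bigl(-\sum_{j\ge1}\frac{h_j}{nj}(-z)^{-j}\Bigr)v,\ z\Bigr)$$
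makes $V''$ into a simple $x$-twisted module. Its coefficients lie in $F$.

\emph{Step 3.} Since $\rH^3(I;\bmu)=0$, the action of $\bmu_N$ has a splitting over $\bar F$ for suitable $N$. Since $\rH^2(\bmu_N;\bmu)=0$, the splitting is unique up to isomorphism. By \eqref{aut}, its automorphism group is $\bmu_N$, acting by scalars on the module indexed by the projection $I\to\bmu_N$. That index is Galois-invariant, and that module is the simple $x$-twisted module. So the obstruction $o\in\rH^2(\Gamma_F;\bmu_N)\subset\Br(F)$ of \S\ref{semidirect} is the obstruction to descending this module to $F$. It vanishes by Step 2. Therefore $\ta(V'',\bmu_N)=\pm\,o\cup u=0$.
\end{proof}

We will evaluate the constant by passing to a completion, using the injectivity of $\rH^3(K)\to\rH^3(K((t)))$.

\subsection{Forms with a maximal torus}\label{tori}
Let $T$ be a maximal torus of the automorphism group, with normalizer $N$, and let $s$ be an action that normalizes $T$. The quotient $D=T(k)/T_{\mathrm{tors}}$ is a $\bQ$-vector space, so profinite groups have no higher cohomology with coefficients in $D$. Hence the extension
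$$1\to D\to\bigl(N(k)\rtimes s(\Gamma)\bigr)/T_{\mathrm{tors}}\to(N/T)\rtimes\Gamma\to1$$
has a continuous section. Any section over a closed subgroup is $D$-conjugate to a restriction of this one.

Let $\tilde N\subset N(k)\rtimes s(\Gamma)$ be the preimage of the section, which we choose so that $\tilde N\supset s(\Gamma)$. The group $N_\infty=\tilde N\cap N(k)$ is an extension of $N/T$ by $T_{\mathrm{tors}}$. So it is locally finite, and $N(k)=N_\infty T(k)$. It follows that:
\begin{itemize}
\item any finitely many actions lying in $\tilde N$ form a finite family;
\item every action that normalizes $T$ is $T(k)$-conjugate into $\tilde N$;
\item every finite pair that normalizes $T$ is simultaneously $T(k)$-conjugate into $\tilde N$.
\end{itemize}

\begin{lemma}
If two actions $s_1,s_2$ in $\tilde N$ are conjugate under $N(k)$, then $b(s_2,s_1)=0$.
\end{lemma}

\begin{proof}
Conjugating $s_2$ by $N_\infty$ changes nothing, so assume $s_2=cs_1c^{-1}$ with $c\in T(k)$. Give $T$ the $K$-structure defined by $s_1$. The cocycle $c\,\sigma(c)^{-1}$ has values in $T_{\mathrm{tors}}$, so some power of $c$ lies in $T(K)$.

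Choose a surjection $Q\to T$, where $Q$ is the torus of units of an \'etale $K$-algebra. The cokernel of $Q(K)\to T(K)$ is torsion, so for some $n$ the element $c^n$ is the image of some $r\in Q(K)$. Up to sign and a coboundary in $T[n]$, our cocycle is then the image of the Kummer cocycle of $r$ in $Q[n]$.

Put $r(t)=1+t(r-1)\in Q(K(t))$. The image of its Kummer cocycle is a coboundary in $T$, so twisting by it does not change the VOA. By \S\ref{constancy}, the associated class in $\rH^3(K(t))$ is constant. Over $K((t))$ the element $r(t)$ is an $n$th power, so the constant is zero. Over $K((t-1))$ the element $r(t)/r$ is an $n$th power, so the constant is $b(s_2,s_1)$.
\end{proof}

Now let $V$ and $V'$ be two $K$-forms, with maximal $K$-tori $T$ and $T'$ in their automorphism groups. Maximal tori are conjugate over $k$. So there is an isomorphism over $k$ that matches $T'$ with $T$ and makes the two actions a finite pair $(s',s)$. In particular $V'\cong V^\kappa$ for some cocycle $\kappa$ in a finite group, which proves the uniqueness in the Theorem. Define
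$$b(V',T';V,T)=b(s',s).$$
Given two choices of isomorphism, conjugate each of the two pairs into $\tilde N$. The Lemma and \eqref{cocycle} then show that the two values agree. The same argument shows that this class satisfies \eqref{cocycle}. It is natural in $K$.

\subsection{Forgetting the torus}
\emph{The class does not depend on the tori.} By \eqref{cocycle} it suffices to vary $T'$. Let $T'_0$ and $T'_1$ be two choices, and choose regular $K$-rational elements $\eta_0$ and $\eta_1$ in their Lie algebras. The connected centralizer of $(1-t)\eta_0+t\eta_1$ is a maximal torus $T'_t$ over $K(t)$.

The class $b(V',T'_t;V,T)$ is computed by a cocycle with values in a finite $K$-subgroup of $N_\infty$. So it is constant by \S\ref{constancy}. The torus $T'_t$ extends over $K[[t]]$ with special fibre $T'_0$. By Hensel's lemma it is conjugate to $T'_0$ over $K((t))$, so the constant is $b(V',T'_0;V,T)$. The same argument at $t=1$ shows that it is $b(V',T'_1;V,T)$. We call the common value $b(V',V)$.

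\emph{Every finite pair $(s',s)$ computes $b(V',V)$.} It suffices to compare $p$-primary parts for each prime $p$. Restriction to a Sylow subgroup is injective on these, so we may assume that $\Gamma$ is a pro-$p$ group. Let $P$ be a Sylow subgroup of $G\rtimes s(\Gamma)$ that contains $s(\Gamma)$. After conjugating $s'$ by an element of $G$, we have $s'(\Gamma)\subset P$. It remains to show that $P$ normalizes a maximal torus.

We show, by induction on dimension, that $P$ stabilizes a Cartan subalgebra of any reductive Lie algebra $\mathfrak g$ on which it acts continuously and semilinearly. We may assume that $\mathfrak g$ is semisimple. If $P\cap G$ acts trivially, then $\mathfrak g$ descends to $K$, and we choose a Cartan subalgebra over $K$. Otherwise the image of $P\cap G$ is a nontrivial finite normal subgroup of the image of $P$. It therefore contains a central element $c\ne1$. The fixed subalgebra $\mathfrak g^c$ is reductive, smaller, and $P$-stable, so it has a $P$-stable Cartan subalgebra. The centralizer of that subalgebra in $\mathfrak g$ is a Cartan subalgebra of $\mathfrak g$ \cite{BM}, and it is $P$-stable.

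This proves the existence of $b$. Part (1) follows from \eqref{cocycle} and part (1) of the Main Theorem.

\subsection{Completion of the proof}
For (2), twins have $b=0$ by part (2) of the Main Theorem, and $b(V'\otimes U,V\otimes U)=b(V',V)$.

Conversely, suppose that $V'=V^\kappa$ and $b(V',V)=0$. Then $\ta(V,G)$ vanishes both on $\Gamma$ and on $\kappa(\Gamma)$. By \S\ref{cup} it equals $e\cup\xi$, where $e$ vanishes on both subgroups. So the extension with class $e$ has the form $E\rtimes\Gamma$, the cocycle $\kappa$ lifts to a cocycle $\tilde\kappa$ in $E$, and $\ta(V,E)=0$. Take $U$ as in \S\ref{nonanomalous}. Then $E$ acts faithfully on $V\otimes U$ with vanishing refined anomaly, so it has a gauging over $K$. Since $\rH^1(K,\SL_r)$ is trivial, $U^{\tilde\kappa}\cong U$. Therefore $(V\otimes U)^{\tilde\kappa}\cong V'\otimes U$, as required.

For (3), let $V$ and $V'$ be forms of $V_\Lambda$ and $V_{\Lambda'}$. If they are Morita equivalent, then $b(V)=b(V')$ by additivity. Conversely, if $b(V)=b(V')$, apply (2) to $V\otimes V_{\Lambda'}^{\mathrm{split}}$ and $V'\otimes V_\Lambda^{\mathrm{split}}$. So Morita equivalence is an equivalence relation on these forms, and $b$ embeds the quotient monoid into the torsion group $\rH^3(K)$. The image is therefore a subgroup.

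Finally, write a given $a\in\rH^3(K)$ as $e\cup\xi$ using \S\ref{cup}, and put $B=\Hom(A,\mm)$. The class $e\cup u\in\rH^3(B\rtimes\Gamma)$ is reduced. By the Main Theorem it is $\ta(V,B)$ for some form $V$ of a lattice VOA. Then $b(V^\xi)-b(V)=e\cup\xi=a$, so $b$ is surjective. \qed

\section{Questions}\label{sec:questions}

\subsection{Beyond lattice VOAs}
For forms of lattice VOAs, $\ta(V,G)+b(V)$ is the total anomaly in $\rH^3(G\times\Gamma_K;\mm)$ predicted in \cite[\S4.3]{JF}. Our two theorems show that it takes every value. For other holomorphic VOAs we have constructed $\ta$ and the differences $b(V',V)$, but we have no preferred form to serve as an origin.

\begin{question}
Does $b(V)$ extend to all holomorphic VOAs over $K$, additively and compatibly with $b(V',V)$, so that it is unchanged by gauging over $K$?
\end{question}

The conjecture of \cite[\S4.2]{JF} also predicts that any two holomorphic VOAs over $\bC$ with the same central charge share a regular conformal subalgebra. Our methods do not address this.

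\subsection{K-theory}
Every element $c$ of $\Br(K)[n]=\rH^2(\Gamma_K;\bmu_n)$ is, up to a fixed sign, the obstruction to descending a simple twisted module. To see this, use the Main Theorem to realize $c\cup u$ by an action of $\bmu_n$. This class vanishes on $\bmu_n$. As in Step 3 of \S\ref{constancy}, it therefore equals $\pm\,o\cup u$, where $o$ is the descent obstruction. Pulling back to $K((t))$ and taking the residue gives $o=\pm c$.

When $\bmu_n\subset K$, the Merkurjev--Suslin theorem identifies $\Br(K)[n]$ with $\mathrm K_2(K)/n$. It is suggested in \cite[\S4.3]{JF} that these obstructions come from a homomorphism $G\to\mathrm K_2(K)$. They cannot in general be the reductions of such a homomorphism. For $K=\bar\bQ(x,y)$, the torsion of $\mathrm K_2(K)$ consists of symbols with a root of unity as one entry \cite{Sus}. It is therefore divisible, and it dies in $\mathrm K_2(K)/n$, which is nonzero for $n>1$.

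\begin{question}
Does an action of $G$ on a holomorphic VOA over $K$ determine instead a central extension of $G$ by $\mathrm K_2(K)$?
\end{question}

\end{document}
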